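\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\sz}{\mathbb{S}}
\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Multiscale Bose--Einstein condensation and coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ammari, Breteaux and Nier on the double scale limit of all the reduced density matrices of a free Bose gas in a non degenerate phase-space well. It rests on a compactness argument, Jensen's inequality and the expansion of a permanent. It also gives the asymptotics of the Husimi functions in $L^1$. Their general results on generating functions are derived separately from one product identity.
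\end{abstract}

\noindent{\it Keywords and phrases:} Bose--Einstein condensation, reduced density matrices, coherent states, multiscale measures.\\
{\it 2020 Mathematics subject classification:} 81S30, 81Q20, 81V70, 82B10.

\section{Introduction}

\paragraph{Motivations:}
A condensed Bose gas lives on two scales. The condensate occupies one quantum state and is detected by compact observables. The thermal cloud is spread over a diverging number of states and is detected by semiclassical observables. Ammari, Breteaux and Nier \cite{ABN} built a framework which records both. Their principal result on Bose gases, \cite[Prop.~5.4]{ABN},\footnote{Statements and proofs of \cite{ABN} are quoted from the arXiv version of January 2017.} treats the Gibbs state of a pseudodifferential hamiltonian with a non degenerate well. It says that the $p$-particle reduced density matrix has the weak$^*$ limit and the semiclassical measure
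\[
\gamma_0^{(p)}=p!\,\nu_C^p\,|\psi_0^{\otimes p}\rangle\langle\psi_0^{\otimes p}|\,,\qquad
\nu^{(p)}=\int_0^\infty(t\nu_C\delta_0+\nu_\beta)^{\otimes p}\,e^{-t}\,dt\,,
\]
and that intermediate scales carry no mass. Here $\psi_0$ and $\nu_C$ are the wave function and the mass of the condensate, and $\nu_\beta$ is the Bose--Einstein distribution.

The original proof first locates the spectrum, by a normal form theorem of Charles and V\~u Ng\d{o}c and the Fefferman--Phong inequality. It then derives trace asymptotics for singular functions from the Helffer--Sj\"ostrand formula and the Beals criterion. Finally it obtains $\nu^{(p)}$ from the limit of a Fredholm determinant, and $\gamma_0^{(p)}$ from an infinite dimensional Wigner measure.

None of these tools is needed. Our proof has three steps.
\begin{enumerate}
\item A compactness argument gives the ground state and a spectral gap of order $h$.
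\item Jensen's inequality bounds the Husimi function of $e^{-tH}$ from below, and its integral from above. The bounds match, which forces convergence in $L^1$. A geometric series then gives the thermal cloud.
\item The $p$-particle Husimi function is a permanent. Because of the gap, the matrix can be replaced by a rank one matrix plus a diagonal one, whose permanent is explicit.
\end{enumerate}
The only pseudodifferential estimates in these steps are the continuity of Weyl operators on $L^2$ and on the Schwartz space.

The ingredients are classical. Step~1 is a soft form of the harmonic approximation \cite{Sim2}. The two uses of Jensen's inequality are those behind the Berezin--Lieb inequalities \cite{Ber,Lie,Sim1}. The geometric series is the loop expansion, used for harmonic traps in \cite{BeSa}. Step~3 starts from Wick's formula, which \cite{ABN} use in their fermionic example. Its permanental form is familiar from boson point processes \cite{Mac,TaZa}, and the weight $e^{-t}dt$ is the Kac distribution \cite{LePu}. After \cite{ABN}, the closest work we know is that of Deuchert and Seiringer \cite{DeSe}. They remove the condensate and prove $L^1$ convergence of the remaining one-particle Husimi function, for a weakly interacting gas in a three dimensional harmonic trap. We adopt the same formulation for the thermal cloud.

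\paragraph{Framework:}
Let $\Z$ be a separable Hilbert space. We write $\mathcal S^n_\pm$ for the projection of $\Z^{\otimes n}$ onto symmetric or antisymmetric tensors, and $\Gamma_\pm(\Z)=\bigoplus_n\mathcal S_\pm^n\Z^{\otimes n}$ for the Fock space. Fix $\varepsilon>0$. For bounded operators $A$ on $\Z$ and $b$ on $\Z^{\otimes p}$ we set, on the $n$-particle sector,
\[
\N=\varepsilon n\,,\quad \Gamma(A)=A^{\otimes n}\,,\quad d\Gamma(A)=\varepsilon\sum_{i=1}^nA_i\,,\quad
b^{Wick}=\frac{\varepsilon^p\,n!}{(n-p)!}\,\mathcal S^n_\pm(b\otimes1)\mathcal S^n_\pm\,,
\]
with $b^{Wick}=0$ if $n<p$. The semiclassical parameter is $h\in(0,1]$, and $\varepsilon=\varepsilon(h)\to0$ as $h\to0$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Weak$^*$ convergence of trace class operators means convergence against compact operators. The letters $c,C$ denote positive constants independent of $h$, which may change from line to line.

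\paragraph{Outline:}
Section~\ref{se.rdm} proves Wick's formula. Section~\ref{se.phase} introduces Husimi functions and double scale limits. Section~\ref{se.gen} reproves the general results of \cite{ABN} on generating functions; the main theorem does not depend on it. The main theorem, Theorem~\ref{th.main}, is stated and proved in Section~\ref{se.bec}, which ends with the variant on compact manifolds.

\section{Reduced density matrices and Wick's formula}\label{se.rdm}

\begin{definition}
Let $\varrho\geq0$ be an operator of trace one on $\Gamma_\pm(\Z)$ with $\Tr[\varrho\N^p]<\infty$. Its non normalized reduced density matrix of order $p$ is the trace class operator $\gamma^{(p)}\geq0$ on $\Z^{\otimes p}$ such that $\Tr[\gamma^{(p)}b]=\Tr[\varrho\, b^{Wick}]$ for all bounded $b$.
\end{definition}

This operator is supported in $\mathcal S^p_\pm\Z^{\otimes p}$, so it commutes with permutations. The next formula is well known, see e.g.\ \cite[Lemma~2.1]{LNR}.

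\begin{lem}\label{le.wick}
Let $\beta>0$, $\mu<0$ and $H\geq0$ with $\Tr e^{-\beta H}<\infty$. The bosonic Gibbs state
\begin{equation}\label{eq.gibbs}
\varrho=\Gamma(e^{-\beta(H-\mu)})\big/\Tr\Gamma(e^{-\beta(H-\mu)})
\end{equation}
satisfies $\gamma^{(p)}=p!\,\gamma^{\otimes p}\mathcal S_+^p$, where $\gamma=\varepsilon\,(e^{\beta(H-\mu)}-1)^{-1}$.
\end{lem}

\begin{proof}
Take an eigenbasis of $H$, with eigenvalues $E_j$ and unscaled annihilation operators $\mathsf a_j$. The state $\varrho$ is diagonal in the occupation number basis. The occupation numbers $n_j$ are independent geometric variables with summable means $\bar n_j=(e^{\beta(E_j-\mu)}-1)^{-1}$, and $n_j(n_j-1)\cdots(n_j-r+1)$ has mean $r!\,\bar n_j^r$. For normalized $p$-particle occupation vectors $|k\rangle,|l\rangle$ one has, in multi-index notation,
\[
(|k\rangle\langle l|)^{Wick}=\frac{\varepsilon^p\,p!}{\sqrt{k!\,l!}}\;(\mathsf a^*)^k\mathsf a^l\,.
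\]
The expectation of this operator is $0$ if $k\neq l$, and $p!\prod_j(\varepsilon\bar n_j)^{k_j}$ if $k=l$.
\end{proof}

\section{Phase-space and coherent states}\label{se.phase}

In this section the Hilbert space is $L^2(\rz^D)$; later $D=d$ or $D=dp$. We write $X=(x,\xi)\in\rz^{2D}$, $a^W=a^W(x,D_x)$ for the Weyl quantization, and $a^{W,h}=a^W(\sqrt h\,x,\sqrt h\,D_x)$. The class $S(w)$ consists of the smooth functions whose derivatives of every order $\geq0$ are $O(w)$. We use two basic facts \cite[Chapter~4]{Zwo}.
\begin{itemize}
\item If $a$ stays in a bounded subset of $S(1)$, then $\|a^W\|$ stays bounded (Calder\'on--Vaillancourt).
\item If $a$ stays in a bounded subset of $S(\langle X\rangle^m)$ and $u$ is fixed in the Schwartz space $\mathscr S$, then $a^Wu$ stays bounded in $\mathscr S$.
\end{itemize}

\subsection{Husimi functions}

The coherent states
\[
\phi_X(y)=\pi^{-D/4}\exp\Big(\frac{i\xi\cdot y}{\sqrt h}-\frac12\Big|y-\frac{x}{\sqrt h}\Big|^2\Big)
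\]
satisfy $(2\pi h)^{-D}\int|\phi_X\rangle\langle\phi_X|\,dX=1$. With a trace class operator $R\geq0$ we associate a kernel and its diagonal, the Husimi function:
\[
K_R(X,X')=(2\pi h)^{-D}\langle\phi_X,R\phi_{X'}\rangle\,,\qquad m_h[R](X)=K_R(X,X)\geq0\,.
\]
The resolution of the identity gives
\begin{equation}\label{eq.norms}
\|m_h[R]\|_{L^1}=\Tr R\,,\qquad \|K_R\|_{L^2}=\|R\|_2\,.
\end{equation}
We abbreviate $m_h[\,|u\rangle\langle u|\,]$ to $m_h[u]$. Let $G_h(X)=(\pi h)^{-D}e^{-|X|^2/h}$. The projection $|\phi_X\rangle\langle\phi_X|$ is the quantization of $(2\pi h)^DG_h(\cdot-X)$. Hence, for $a\in S(\langle X\rangle^m)$ and $u\in\mathscr S$,
\begin{equation}\label{eq.gauss}
\langle\phi_X,a^{W,h}\phi_X\rangle=(a*G_h)(X)\,,\qquad \int a\,m_h[u]\,dX=\langle u,(a*G_h)^{W,h}u\rangle\,.
\end{equation}

\begin{lem}\label{le.symb}
Let $a$ be smooth, with bounded derivatives of every order $\geq2$. Then, for $X\in\rz^{2D}$ and $u\in\mathscr S$,
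\[
|\langle\phi_X,a^{W,h}\phi_X\rangle-a(X)|\leq Ch\,,\qquad
\Big|\langle u,a^{W,h}u\rangle-\int a\,m_h[u]\,dX\Big|\leq Ch\|u\|^2\,.
\]
If $a\in S(1)$, then $|\Tr[R\,a^{W,h}]-\int a\,m_h[R]\,dX|\leq Ch\Tr R$ for every trace class $R\geq0$.
\end{lem}

\begin{proof}
The probability density $G_h$ has mean zero and second moment $Dh$. By Taylor's formula, $h^{-1}(a*G_h-a)$ is therefore bounded in $S(1)$. Apply \eqref{eq.gauss} and the Calder\'on--Vaillancourt theorem. For $a\in S(1)$ the second inequality extends to $u\in L^2$, and we sum it over a spectral decomposition of $R$.
\end{proof}

\subsection{Semiclassical measures and double scale limits}

Let $R_h\geq0$ be trace class operators whose traces converge as $h\to0$. A measure $\nu$ is their \emph{semiclassical measure} along a sequence $h\to0$ if $\Tr[R_ha^{W,h}]\to\int a\,d\nu$ along this sequence, for all $a\in\mathcal C_0^\infty$.

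Double scale symbols are smooth functions $a(X,Y)$, supported in a fixed compact set in $X$, such that $a(X,r\omega)$ has a limit $a_\infty(X,\omega)$ in $\mathcal C^\infty(\rz^{2D}\times\sz^{2D-1})$ as $r\to\infty$.

\begin{definition}
The set $\mathcal M^{(2)}(R_h)$ consists of the triples $(\nu,\nu_{(I)},R_0)$, with $\nu_{(I)}\geq0$ a measure on $\sz^{2D-1}$ and $R_0$ trace class, such that along some sequence $h\to0$ the semiclassical measure is $\nu$ and
\begin{equation}\label{eq.two}
\Tr\Big[R_h\,a\Big(X,\frac X{\sqrt h}\Big)^{W,h}\Big]\to
\int_{X\neq0}a_\infty\Big(X,\frac X{|X|}\Big)d\nu+\int a_\infty(0,\omega)\,d\nu_{(I)}+\Tr[R_0\,a(0,\cdot)^W]
\end{equation}
for every double scale symbol $a$.
\end{definition}

This notion comes from \cite{FeGe,Fer}, together with the general fact that every sequence $h\to0$ has a subsequence along which such a triple exists. That fact only serves to express our result in this language, through the following observation, also made in \cite{ABN}.

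\begin{lem}\label{le.sep}
Assume that, as $h\to0$, the family $R_h$ has the semiclassical measure $\nu$ and the weak$^*$ limit $R_0$. If $\nu(\{0\})=\Tr R_0$, then $\mathcal M^{(2)}(R_h)=\{(\nu,0,R_0)\}$.
\end{lem}

\begin{proof}
Let $(\nu,\nu_{(I)},R_0')$ be any triple, and let $\chi,b\in\mathcal C_0^\infty$ with $\chi=1$ near $0$. For small $h$ the symbol $\chi(X)b(Y)$ is quantized as $b^W$. These operators are dense in the compact operators, so \eqref{eq.two} gives $R_0'=R_0$. For the symbol $\chi(X)$, \eqref{eq.two} gives $\nu(\{0\})=\nu_{(I)}(\sz^{2D-1})+\Tr R_0$. Thus $\nu_{(I)}=0$.
\end{proof}

\section{Mean-field asymptotics and generating functions}\label{se.gen}

Here the particles are bosons or fermions and $\Z=L^2(M)$, where $M$ is $\rz^d$ or a compact manifold. Let $a^{Q,h}$ be any of the usual semiclassical quantizations \cite{Zwo}. We use the existence of semiclassical measures along subsequences and, for $\mathcal C_0^\infty$ symbols, the properties
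\begin{equation}\label{eq.Q}
\limsup_{h\to0}\|a^{Q,h}\|\leq\sup|a|\,,\qquad
(a_1\otimes\cdots\otimes a_p)^{Q,h}=a_1^{Q,h}\otimes\cdots\otimes a_p^{Q,h}+O(h)\,.
\end{equation}
Fix $\chi\in\mathcal C_0^\infty(T^*M;[0,1])$, equal to $1$ near the origin (near the zero section if $M$ is compact). Set $\chi_\delta(X)=\chi(\delta X)$ (respectively $\chi(x,\delta\xi)$).

\begin{hyp}\label{hy.exp}
The states $\varrho_h$ satisfy $\Tr[\varrho_he^{c_0\N}]\leq C_0$ for some $c_0,C_0>0$.
\end{hyp}

The next statement gathers Propositions 4.2, 4.4 and 4.5 of \cite{ABN}.

\begin{prop}\label{pr.gen}
Assume Hypothesis~\ref{hy.exp} and set $F_h(A)=\Tr[\varrho_he^{d\Gamma(A)}]$.
\begin{enumerate}
\item Every sequence $h\to0$ has a subsequence along which each $\gamma_h^{(p)}$ has a symmetric semiclassical measure $\nu^{(p)}$ and a weak$^*$ limit $\gamma_0^{(p)}$. For $a\in\mathcal C_0^\infty(T^*M)$ and compact $K$, the functions $s\mapsto F_h(sa^{Q,h})$ and $s\mapsto F_h(sK)$ are holomorphic and uniformly bounded on a disc around $0$. On this disc,
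\[
F_h(sa^{Q,h})\to\sum_{p\geq0}\frac{s^p}{p!}\int a^{\otimes p}\,d\nu^{(p)}\,,\qquad
F_h(sK)\to\sum_{p\geq0}\frac{s^p}{p!}\Tr[\gamma_0^{(p)}K^{\otimes p}]
\]
uniformly, along any sequence for which the $\nu^{(p)}$, respectively the $\gamma_0^{(p)}$, exist.
\item Conversely, suppose that for every $a$ the function $F_h(sa^{Q,h})$ converges as $h\to0$, pointwise or as a distribution, on a real interval around $0$. Then each $\gamma_h^{(p)}$ has a unique semiclassical measure. The same holds for $F_h(sK)$ and weak$^*$ limits.
\item Suppose that, for some $c'\in(0,c_0)$,
\[
\eta(\delta):=\limsup_{h\to0}\Real\big[F_h(c')-F_h(c'\chi_\delta^{Q,h})\big]\to0\quad\text{as }\delta\to0\,.
\]
Then the quantization is adapted to each $\gamma_h^{(p)}$, that is,
\[
\eta_p(\delta):=\limsup_{h\to0}\Real\Tr\big[\gamma_h^{(p)}\big(1-(\chi_\delta^{\otimes p})^{Q,h}\big)\big]\to0\quad\text{as }\delta\to0\,.
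\]
Moreover $\Tr\gamma_h^{(p)}\to\int d\nu^{(p)}$ along the sequences of Point~1.
\end{enumerate}
\end{prop}

The proof uses the operator form of the factorial moment expansion of a point process.

\begin{lem}\label{le.gen}
Under Hypothesis~\ref{hy.exp}, $\Tr\gamma_h^{(p)}\leq C_0\,p!\,c_0^{-p}$. For $r<c_0$, uniformly in $\|A\|\leq r$,
\begin{equation}\label{eq.series}
F_h(A)=\sum_{p\geq0}\frac1{p!}\Tr[\gamma_h^{(p)}A^{\otimes p}]+O(\varepsilon)\,.
\end{equation}
\end{lem}

\begin{proof}
On the $n$-particle sector, expanding the product gives
\[
(1+\varepsilon A)^{\otimes n}=\sum_{p=0}^n\frac1{p!}(A^{\otimes p})^{Wick}\,.
\]
The choice $A=c_0$ and the bound $(1+\varepsilon c_0)^n\leq e^{c_0\varepsilon n}$ yield $\sum_pc_0^p\Tr\gamma_h^{(p)}/p!\leq C_0$. The sums over $n$ and $p$ may therefore be exchanged, and the series in \eqref{eq.series} equals $\Tr[\varrho_h\Gamma(1+\varepsilon A)]$. Finally $e^{d\Gamma(A)}=\Gamma(e^{\varepsilon A})$, and changing one factor at a time gives
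\[
\|(e^{\varepsilon A})^{\otimes n}-(1+\varepsilon A)^{\otimes n}\|\leq n\varepsilon^2r^2e^{r\varepsilon n}\leq C\varepsilon\,e^{c_0\varepsilon n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.gen}]
The $p$-th term in \eqref{eq.series} is bounded by $C_0(r/c_0)^p$, so limits may be taken term by term. Also, $F_h$ is holomorphic and bounded by $C_0$ on $\|A\|<c_0$. With a diagonal extraction and \eqref{eq.Q}, this proves Point~1. The limits are symmetric because $\gamma_h^{(p)}$ commutes with permutations.

In Point~2, all subsequences give the same power series, hence the same numbers $\int a^{\otimes p}d\nu^{(p)}$. By polarization these determine $\int a_1\otimes\cdots\otimes a_p\,d\nu^{(p)}$, and by density they determine $\nu^{(p)}$. The argument for $\gamma_0^{(p)}$ is identical.

For Point~3, \eqref{eq.series} gives
\[
\eta(\delta)=\limsup_{h\to0}\sum_p\frac{c'^{\,p}}{p!}\Real\Tr\big[\gamma_h^{(p)}\big(1-(\chi_\delta^{Q,h})^{\otimes p}\big)\big]\,.
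\]
The series is dominated, and by \eqref{eq.Q} each term has a non-negative lower limit. Hence $0\leq\eta_p(\delta)\leq p!\,c'^{\,-p}\eta(\delta)$. Along a sequence defining $\nu^{(p)}$, any limit point $t$ of $\Tr\gamma_h^{(p)}$ satisfies $0\leq t-\int\chi_\delta^{\otimes p}d\nu^{(p)}\leq\eta_p(\delta)$. Let $\delta\to0$.
\end{proof}

\section{Gibbs states and Bose--Einstein condensation}\label{se.bec}

\subsection{The result for a non degenerate well}

\begin{hyp}\label{hy.well}
The dimension is $d\geq2$. The symbol $\alpha\in\mathcal C^\infty(\rz^{2d};\rz)$ has bounded derivatives of every order $\geq2$, and satisfies $\alpha(0)=0$ and $\alpha(X)\geq c|X|^2$. The operators $B_h$ on $\Z=L^2(\rz^d)$ are self-adjoint with $\|B_h\|=o(h)$.
\end{hyp}

This covers the symbols of \cite{ABN}, which are elliptic in $S(\langle X\rangle^2,dX^2/\langle X\rangle^2)$ with a unique non degenerate minimum $\alpha(0)=0$. Indeed, $\alpha(X)/|X|^2$ then has a positive lower bound near $0$, near infinity, and on the compact region in between.

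By Lemma~\ref{le.symb}, $\alpha^{W,h}$ is bounded below on $\mathscr S$. We take its Friedrichs extension, which is the usual self-adjoint realization. Fix $\beta,\nu_C>0$ and consider the Gibbs state \eqref{eq.gibbs} with
\[
H=\alpha^{W,h}+B_h-\inf\sigma(\alpha^{W,h}+B_h)\,,\qquad\varepsilon=h^d\,,\qquad-\beta\mu=\varepsilon/\nu_C\,.
\]
It is well defined for small $h$, by \eqref{eq.heat} below.

The quadratic form $q(X)=\frac12X\cdot\mathrm{Hess}\,\alpha(0)X$ is positive definite. Choose a linear symplectic map $T$ with $q(T^{-1}X)=\frac12\sum_j\beta_j(x_j^2+\xi_j^2)$, and a metaplectic unitary $U_T$ with $U_T^*b^WU_T=(b\circ T^{-1})^W$. The images of the Hermite functions under $U_T$ form an orthonormal eigenbasis $(u_j)\subset\mathscr S$ of $q^W$, with eigenvalues $e_0<e_1\leq\cdots$. Set
\[
\psi_0=u_0=U_T(\pi^{-d/4}e^{-x^2/2})\,,\quad\Pi=|\psi_0\rangle\langle\psi_0|\,,\quad
n_\beta(X)=\frac{(2\pi)^{-d}}{e^{\beta\alpha(X)}-1}\,,\quad d\nu_\beta=n_\beta\,dX\,.
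\]

\begin{thm}\label{th.main}
Assume Hypothesis~\ref{hy.well}. For every $p\geq1$,
\[
\mathcal M^{(2)}(\gamma_h^{(p)})=\{(\nu^{(p)},0,\gamma_0^{(p)})\}\,,
\]
where $\gamma_0^{(p)}=p!\,\nu_C^p\,\Pi^{\otimes p}$ and
\begin{equation}\label{eq.nup}
d\nu^{(p)}=\sum_{I\subset\{1,\dots,p\}}|I|!\,\nu_C^{|I|}\prod_{i\in I}d\delta_0(X_i)\prod_{i\notin I}d\nu_\beta(X_i)\,.
\end{equation}
Moreover $\|\gamma_h^{(p)}-\gamma_0^{(p)}\|\to0$, $\Tr[\gamma_h^{(p)}a^{W,h}]\to\int a\,d\nu^{(p)}$ for all $a\in S(1)$, and
\begin{equation}\label{eq.L1}
m_h[\gamma_h^{(p)}]-\sum_{I}|I|!\,\nu_C^{|I|}\prod_{i\in I}m_h[\psi_0](X_i)\prod_{i\notin I}n_\beta(X_i)\longrightarrow0\quad\text{in }L^1(\rz^{2dp})\,.
\end{equation}
\end{thm}

\begin{remark}
A set $I$ with $k$ elements is the image of $\{1,\dots,k\}$ under $k!(p-k)!$ permutations. Thus \eqref{eq.nup} is the measure
\[
\sum_{\sigma\in\mathfrak S_p}\sigma_*\sum_{k=0}^p\frac{\nu_C^k}{(p-k)!}\,\delta_0^{\otimes k}\otimes\nu_\beta^{\otimes(p-k)}
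\]
of \cite[Prop.~5.4]{ABN}. Since $k!=\int_0^\infty t^ke^{-t}dt$, it is also the measure of the Introduction. The factor $\nu_C^p$ in $\gamma_0^{(p)}$ is missing from the statement in \cite{ABN}, but appears in the proof given there. The choice $a=1$ shows that no mass escapes to infinity.
\end{remark}

The proof is given in Section~\ref{se.proof}, after two one-particle lemmas.

\subsection{The ground state and the thermal cloud}

\begin{lem}\label{le.ground}
For small $h$, the operator $H$ has compact resolvent and $\inf\sigma(\alpha^{W,h}+B_h)=O(h)$. The eigenvalues $0=E_0\leq E_1\leq\cdots$ of $H$, counted with multiplicity, satisfy $E_1\geq ch$. The projection $\Pi_h$ onto $\ker H$ tends to $\Pi$ in trace norm.
\end{lem}

\begin{proof}
Let $L_h=h^{-1}(\alpha^{W,h}+B_h)$. By \eqref{eq.gauss}, $\int|X|^2m_h[u]\,dX=h\langle u,(-\Delta+x^2+d)u\rangle$. Lemma~\ref{le.symb} and $\alpha\geq c|X|^2$ therefore give the form inequality
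\begin{equation}\label{eq.coer}
L_h\geq c(-\Delta+x^2)-C\,.
\end{equation}
In particular $L_h$ has compact resolvent. Let $\ell_0^h\leq\ell_1^h\leq\cdots$ be its eigenvalues and $\psi_j^h$ orthonormal eigenvectors. By Taylor's formula, $h^{-1}\alpha(\sqrt h\,X)-q(X)$ is $O(\sqrt h)$ in $S(\langle X\rangle^3)$. Hence
\begin{equation}\label{eq.quasi}
\|L_hu_j-e_ju_j\|\to0\quad\text{for each }j\,.
\end{equation}
It follows that $-C\leq\ell_0^h\leq e_0+o(1)$.

Now take, along a sequence $h\to0$, any unit eigenvectors $L_hv_h=\ell_hv_h$ with $\ell_h\leq e_0+o(1)$. By \eqref{eq.coer}, they are bounded in the form domain of $-\Delta+x^2$, which embeds compactly in $L^2$. After extraction, $v_h\to v$ in $L^2$ and $\ell_h\to\ell\leq e_0$. By \eqref{eq.quasi},
\[
(e_j-\ell)\langle u_j,v\rangle=\lim\langle(L_h-\ell_h)u_j,v_h\rangle=0\,.
\]
Since $e_j>\ell$ for $j\geq1$, the unit vector $v$ lies in $\cz\psi_0$.

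Applied to $\psi_0^h$, this gives $|\psi_0^h\rangle\langle\psi_0^h|\to\Pi$ in trace norm. If $\ell_1^h-\ell_0^h\to0$ along a sequence, it applies to $\psi_1^h$ as well and produces two orthogonal unit vectors in $\cz\psi_0$, which is impossible. Hence $E_1=h(\ell_1^h-\ell_0^h)\geq ch$.
\end{proof}

We split the operator $\gamma$ of Lemma~\ref{le.wick} into condensate and thermal cloud:
\begin{equation}\label{eq.split}
\gamma_h=\kappa_h\Pi_h+\tau_h\,,\qquad\kappa_h=\frac{\varepsilon}{e^{\varepsilon/\nu_C}-1}\to\nu_C\,,\qquad
\tau_h=\sum_{k\geq1}e^{-k\varepsilon/\nu_C}\,h^d(1-\Pi_h)e^{-k\beta H}\,.
\end{equation}

\begin{lem}\label{le.cloud}
One has $\|\tau_h\|=O(h^{d-1})$ and $m_h[\tau_h]\to n_\beta$ in $L^1(\rz^{2d})$. Consequently $\Tr\tau_h$ is bounded and $\|\tau_h\|_2^2\leq\|\tau_h\|\Tr\tau_h\to0$.
\end{lem}

\begin{proof}
The gap gives $\|\tau_h\|\leq h^d/(\beta E_1)=O(h^{d-1})$.

For $t>0$ set $g_t=(2\pi)^{-d}e^{-t\alpha}$, so that $\int g_t\leq Ct^{-d}$ and $n_\beta=\sum_{k\geq1}g_{k\beta}$. The functions $m_h[\psi_j^h]$ are probability densities, and their sum is $(2\pi h)^{-d}$ by Parseval's identity. With $\bar\alpha_j=\int\alpha\,m_h[\psi_j^h]$, Jensen's inequality gives
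\[
h^d\sum_je^{-t\bar\alpha_j}\leq h^d\sum_j\int e^{-t\alpha}\,m_h[\psi_j^h]=\int g_t\,.
\]
By Lemmas~\ref{le.symb} and \ref{le.ground}, $\int\alpha\,m_h[u]\leq\langle u,Hu\rangle+Ch\|u\|^2$ on $\mathscr S$, and Fatou's lemma extends this to the form domain of $H$. Thus $\bar\alpha_j\leq E_j+Ch$ for all $j$. By the gap, $\bar\alpha_j\leq CE_j$ for $j\geq1$. These two bounds yield, respectively,
\begin{equation}\label{eq.heat}
h^d\Tr e^{-tH}\leq e^{Cth}\int g_t\,,\qquad
h^d\Tr[(1-\Pi_h)e^{-tH}]\leq Ct^{-d}\,,
\end{equation}
with constants independent of $t>0$.

The same two lemmas give $\langle\phi_X,H\phi_X\rangle\leq\alpha(X)+Ch$. Jensen's inequality for the spectral measure of $\phi_X$ then yields
\[
m_h[h^de^{-tH}](X)=(2\pi)^{-d}\langle\phi_X,e^{-tH}\phi_X\rangle\geq e^{-Cth}g_t(X)\,.
\]
So the function $m_h[h^de^{-tH}]-e^{-Cth}g_t$ is non-negative, and by \eqref{eq.heat} its integral is at most $(e^{Cth}-e^{-Cth})\int g_t$. Removing the ground state changes $m_h[h^de^{-tH}]$ by $h^d$ in $L^1$. Hence, for each fixed $t$,
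\[
m_h[h^d(1-\Pi_h)e^{-tH}]\to g_t\quad\text{in }L^1\,.
\]
Take $t=k\beta$ and sum as in \eqref{eq.split}. By \eqref{eq.heat} the $k$-th term has $L^1$ norm at most $Ck^{-d}$. Since $d\geq2$, dominated convergence applies.
\end{proof}

\subsection{The $p$-particle density matrices}\label{se.proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
\textbf{Quantum scale.} By Lemmas~\ref{le.ground} and \ref{le.cloud}, $\gamma_h\to\nu_C\Pi$ in operator norm and $\Tr\gamma_h$ is bounded. By Lemma~\ref{le.wick}, $\gamma_h^{(p)}\to p!\,\nu_C^p\Pi^{\otimes p}$ in operator norm with bounded trace, and hence also in the weak$^*$ sense.

\smallskip\noindent
\textbf{Macroscopic scale.} Let $K_0=K_{\kappa_h\Pi_h}$ and $K_1=K_{\tau_h}$. Since $\phi_{(X_1,\dots,X_p)}=\phi_{X_1}\otimes\cdots\otimes\phi_{X_p}$, Lemma~\ref{le.wick} says that the Husimi function is a permanent:
\begin{align*}
m_h[\gamma_h^{(p)}](X_1,\dots,X_p)&=\sum_{\sigma\in\mathfrak S_p}\prod_{i=1}^p(K_0+K_1)(X_i,X_{\sigma(i)})\\
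&=\sum_{I\subset\{1,\dots,p\}}\ \sum_{\sigma\in\mathfrak S_p}\ \prod_{i\in I}K_0(X_i,X_{\sigma(i)})\prod_{i\notin I}K_1(X_i,X_{\sigma(i)})\,.
\end{align*}
The $L^1$ norm of the term $(I,\sigma)$ factorizes over the cycles of $\sigma$. A fixed point contributes $\kappa_h$ or $\Tr\tau_h$. A cycle of length $r\geq2$ contributes
\[
\int|K_{j_1}(Y_1,Y_2)|\cdots|K_{j_r}(Y_r,Y_1)|\,dY_1\cdots dY_r\leq\|K_{j_1}\|_{L^2}\cdots\|K_{j_r}\|_{L^2}\,,
\]
with $j_1,\dots,j_r\in\{0,1\}$. The inequality holds because the integral is the trace of a product of $r\geq2$ Hilbert--Schmidt operators. By \eqref{eq.norms}, $\|K_0\|_{L^2}=\kappa_h$ is bounded and $\|K_1\|_{L^2}=\|\tau_h\|_2\to0$. So the term $(I,\sigma)$ tends to $0$ in $L^1$ as soon as $\sigma$ moves some $i\notin I$.

For each $I$ there remain the $|I|!$ permutations which fix every $i\notin I$. They all give the same term, since $K_0(X,X')$ has the form $f(X)\overline{f(X')}$. Therefore
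\[
m_h[\gamma_h^{(p)}]=\sum_I|I|!\prod_{i\in I}\kappa_hm_h[\Pi_h](X_i)\prod_{i\notin I}m_h[\tau_h](X_i)+o(1)\quad\text{in }L^1\,.
\]
The $L^1$ norm of $m_h[\Pi_h]-m_h[\psi_0]$ is at most $\Tr|\Pi_h-\Pi|$. Lemmas~\ref{le.ground} and \ref{le.cloud} now give \eqref{eq.L1}. The probability densities $m_h[\psi_0](X)=h^{-d}m_1[\psi_0](X/\sqrt h)$ form an approximate identity. Hence, by Lemma~\ref{le.symb}, for all $a\in S(1)$,
\[
\Tr[\gamma_h^{(p)}a^{W,h}]=\int a\,m_h[\gamma_h^{(p)}]+O(h)\longrightarrow\int a\,d\nu^{(p)}\,.
\]

\smallskip\noindent
\textbf{Intermediate scales.} The measure $\nu_\beta$ has no atom, so only $I=\{1,\dots,p\}$ contributes to $\nu^{(p)}(\{0\})$. Thus $\nu^{(p)}(\{0\})=p!\,\nu_C^p=\Tr\gamma_0^{(p)}$, and Lemma~\ref{le.sep} ends the proof.
\end{proof}

\subsection{The case of a compact manifold}

The same scheme covers the variant \cite[Prop.~5.5]{ABN}, whose proof is left to the reader there. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\geq3$. In the definition of $H$, replace $\alpha^{W,h}$ by $-h^2\Delta_g$ and assume $\|B_h\|=o(h^2)$. Take $\alpha=|\xi|_g^2$ and $\psi_0=\mathrm{vol}(M)^{-1/2}$, and let $\omega_0$ be the normalized volume measure on the zero section of $T^*M$.

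\begin{prop}
For every $p\geq1$, $\gamma_h^{(p)}$ has the weak$^*$ limit $\gamma_0^{(p)}=p!\,\nu_C^p\Pi^{\otimes p}$. Its semiclassical measure $\nu^{(p)}$ is given by \eqref{eq.nup} with $\omega_0$ in place of $\delta_0$. The quantization is adapted and separating in the sense of \cite{ABN}, that is, $\Tr\gamma_h^{(p)}\to\int d\nu^{(p)}$ and $\nu^{(p)}(\{\xi=0\})=\Tr\gamma_0^{(p)}$.
\end{prop}

\begin{proof}
Since $\|h^{-2}H+\Delta_g\|\to0$, we have $\Pi_h\to\Pi$. The min-max principle and Weyl's law give $E_j\geq ch^2j^{2/d}$. Hence
\[
\|\tau_h\|=O(h^{d-2})\,,\qquad h^d\Tr[(1-\Pi_h)e^{-tH}]\leq Ct^{-d/2}\,.
\]
As $d/2>1$, $\Tr\tau_h$ is bounded, and the weak$^*$ limit follows as before.

Let $A=a^{Q,h}$, with $a\in\mathcal C_0^\infty(T^*M)$ or $a=1$. The local Weyl law for the Laplacian \cite[Chapters~14--15]{Zwo} states that $h^d\Tr[e^{th^2\Delta_g}A]\to\int a\,g_t$ for $t>0$. By Duhamel's formula, $e^{-tH}-e^{th^2\Delta_g}$ is $o(h^{2-d})$ in trace norm. Summing over $t=k\beta$ gives $\Tr[\tau_hA]\to y:=\int a\,d\nu_\beta$. Also $\kappa_h\Tr[\Pi_hA]\to z:=\nu_C\int a\,d\omega_0$.

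Thus $\Tr[\gamma_hA]\to z+y$. For $r\geq2$, $\Tr[(\gamma_hA)^r]\to z^r$, because the terms containing $\tau_h$ are $O(\|\tau_h\|)$. By Lemma~\ref{le.wick},
\[
\Tr[\gamma_h^{(p)}A^{\otimes p}]=\sum_{\sigma\in\mathfrak S_p}\ \prod_{\mathfrak c\text{ cycle of }\sigma}\Tr[(\gamma_hA)^{|\mathfrak c|}]\longrightarrow\sum_I|I|!\,z^{|I|}y^{p-|I|}=\int a^{\otimes p}\,d\nu^{(p)}\,.
\]
Polarization identifies the semiclassical measure, and $a=1$ gives the total mass. The last equality of the statement holds because $\nu_\beta$ does not charge the zero section.
\end{proof}

\begin{thebibliography}{FeGe}

\bibitem[ABN]{ABN} Z.~Ammari, S.~Breteaux, F.~Nier, \emph{Quantum mean-field asymptotics and multiscale analysis}, Tunisian J. Math. \textbf{1} (2019), 221--272; arXiv:1701.06423.

\bibitem[BeSa]{BeSa} M.~Beau, B.~Savoie, \emph{Rigorous investigation of the reduced density matrix for the ideal Bose gas in harmonic traps by a loop-gas-like approach}, J. Math. Phys. \textbf{55} (2014); arXiv:1306.3639.

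\bibitem[Ber]{Ber} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR Izv. \textbf{6} (1972), 1117--1151.

\bibitem[DeSe]{DeSe} A.~Deuchert, R.~Seiringer, \emph{Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons}, J. Funct. Anal. \textbf{281} (2021); arXiv:2009.00992.

\bibitem[Fer]{Fer} C.~Fermanian Kammerer, \emph{Analyse \`a deux \'echelles d'une suite born\'ee de $L^2$ sur une sous-vari\'et\'e du cotangent}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 269--274.

\bibitem[FeGe]{FeGe} C.~Fermanian Kammerer, P.~G\'erard, \emph{Mesures semi-classiques et croisement de modes}, Bull. Soc. Math. France \textbf{130} (2002), 123--168.

\bibitem[LNR]{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie, \emph{Derivation of nonlinear Gibbs measures from many-body quantum mechanics}, J. \'Ec. polytech. Math. \textbf{2} (2015), 65--115; arXiv:1410.0335.

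\bibitem[LePu]{LePu} J.~T.~Lewis, J.~V.~Pul\`e, \emph{The equilibrium states of the free Boson gas}, Comm. Math. Phys. \textbf{36} (1974), 1--18.

\bibitem[Lie]{Lie} E.~H.~Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem[Mac]{Mac} O.~Macchi, \emph{The coincidence approach to stochastic point processes}, Adv. Appl. Probab. \textbf{7} (1975), 83--122.

\bibitem[Sim1]{Sim1} B.~Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.

\bibitem[Sim2]{Sim2} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues, I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem[TaZa]{TaZa} H.~Tamura, V.~A.~Zagrebnov, \emph{Mean-field interacting boson random point fields in weak harmonic traps}, J. Math. Phys. \textbf{50} (2009); arXiv:0807.3530.

\bibitem[Zwo]{Zwo} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics \textbf{138}, Amer. Math. Soc., 2012.

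\end{thebibliography}
\end{document}
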